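\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential sums for $\mathrm{GL}(2)$ without summation formulas]{Exponential sums for $\mathrm{GL}(2)$ without summation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Aggarwal, Holowinsky, Lin and Qi for exponential sums with the Fourier coefficients of a holomorphic cusp form of any level and nebentypus. It uses no $\delta$-symbol, no Bessel function, and neither Vorono\"i nor Poisson summation. Up to an admissible error, the sum is a weighted average of one automorphic function along a curve in $\SL_2(\BR)$. We estimate this average by thickening the curve and counting integer matrices. The argument also removes the factor $N^{\varepsilon}$ from the bound.
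\end{abstract}

\maketitle

\section{Introduction}

A basic question about a cusp form is how strongly its Fourier coefficients can correlate with an oscillating exponential. Let
\[
g(z)=\sum_{n=1}^{\infty}\lambda_g(n)n^{(k-1)/2}e(nz),\qquad e(z)=e^{2\pi i z},
\]
be a holomorphic cusp form of weight $k\ge1$ for $\Gamma=\Gamma_1(M)$. This covers every newform of level $M$, whatever its nebentypus. For linear phases the question was essentially answered by Wilton \cite{Wilton}. Our subject is the non-linear sum
\begin{equation}\label{eq:S}
S(N)=\sum_{n=1}^{\infty}\lambda_g(n)e(f(n))V\Big(\frac nN\Big),\qquad f(x)=T\phi(x/N)+\gamma x,
\end{equation}
where the weight $V$ is supported in $[1,2]$. The trivial bound is $O(N)$.

Jutila \cite{Jutila} treated such sums for $M=1$, $\gamma=0$ and $N^{3/4}<T<N^{3/2}$, and obtained the bound $T^{1/3}N^{1/2+\varepsilon}$. His method, in the form given in \cite[\S10]{Huxley} and \cite{BMN}, combines a Farey dissection, Vorono\"i summation, stationary phase, a large sieve inequality and a spacing problem for fractions. For newforms of any level, Aggarwal, Holowinsky, Lin and Qi \cite[Theorem 1.1]{AHLQ} proved that
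\begin{equation}\label{eq:AHLQ}
S(N)\ll T^{1/3}N^{1/2+\varepsilon}+\frac{N^{1+\varepsilon}}{T^{1/6}}.
\end{equation}
They derive a $\delta$-identity from the asymptotics of a Bessel integral, apply Vorono\"i summation, average over prime moduli, and apply Poisson summation both before and after the Cauchy inequality. This leads to a triple oscillatory integral and a count of solutions to congruences.

The aim of this paper is to prove \eqref{eq:AHLQ} directly from the modularity of $g$.

\subsection*{A thickening argument}

The proof has three steps. Put $H=T^{1/3}$.

First, we replace $f$ by its tangent lines. This expresses $S(N)$ as an integral over $x\in[N,2N]$ of short linear sums
\[
A(x)\approx\sum_{|n-x|\ll N/H}\lambda_g(n)e(f'(x)n).
\]

Second, $A(x)/\sqrt x$ is the value of a single function $\Phi$ on $\Gamma\backslash\SL_2(\BR)$ at a point $h_x$, which runs along a curve of length about $T$. The mean square of $\Phi$ over the whole quotient is $O(1/H)$, and this corresponds to square-root cancellation in $A(x)$.

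Third, $\Phi$ is smooth at the scale of a box with sides $1$, $1/H$, $1/H^2$. We may therefore thicken the curve to a tube of volume about $T/H^3=1$. The mean square of $\Phi$ controls its mean over the tube once we know how often the tube meets its $\Gamma$-translates, and this is an elementary count in $\SL_2(\BZ)$.

The tools needed are Fourier inversion, the Parseval identity, the invariance of Haar measure, the Cauchy inequality and the Fresnel integral. About $g$ we use only that it is modular and that $(\Im z)^{k/2}|g(z)|$ is bounded. In particular, the level requires no attention.

The closest precedent is the work of Flaminio, Forni and Tanis \cite{FFT} on horocycle integrals twisted by a \emph{linear} phase. They reach the exponent $5/6$ by combining rescaled Sobolev estimates for a cohomological equation with a study of close returns. The thickening and the shape of our box are taken from their work. The use of a short twisted average along the horocycle flow, followed by the Cauchy inequality, is due to Venkatesh \cite{Venkatesh}; see also \cite{BR,MV,NV} for Sobolev inequalities and localized vectors in this setting. Lemma \ref{lem:Phi} is the Kirillov model in classical language, and Lemma \ref{lem:count} is a simple relative of the second spacing problem of Bombieri and Iwaniec \cite{BI}. Our contribution is to adapt these ideas to the curve attached to a non-linear phase. No result of these papers is assumed below.

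\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $g$ be a holomorphic cusp form of weight $k$ for $\Gamma_1(M)$. Let $N,T\ge1$ and $\gamma\in\BR$. Suppose that $\phi\in C^3(1/2,5/2)$ is real-valued, that $V\in C^1(\BR)$ is supported in $[1,2]$, and that
\begin{equation}\label{eq:hyp}
|\phi''(x)|\asymp1,\qquad \phi'''(x)\ll1,\qquad \Var(V)=\int|V'(x)|\,\nd x\ll1.
\end{equation}
Then the sum \eqref{eq:S} satisfies
\begin{equation}\label{eq:main}
S(N)\ll T^{1/3}N^{1/2}+\frac{N}{T^{1/6}}.
\end{equation}
The implied constant depends only on $g$ and the constants in \eqref{eq:hyp}.
\end{thm}

The hypotheses of \cite[Theorem 1.1]{AHLQ} imply \eqref{eq:hyp}, so Theorem \ref{thm:main} contains that theorem. The further conditions imposed there, namely $V^{(j)}\ll_j\varDelta^j$ with $N^{\varepsilon}\varDelta\le T$, are not needed. For this reason sharp cut-offs can be treated without Deligne's bound.

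\begin{cor}\label{cor:sharp}
With $g$ and $f$ as in Theorem \ref{thm:main}, uniformly for $N\le N'\le2N$,
\[
\sum_{N\le n\le N'}\lambda_g(n)e(f(n))\ll T^{1/3}N^{1/2}+\frac{N}{T^{1/6}}.
\]
\end{cor}

The exponents are those of \cite{AHLQ}. Thus Jutila's bound, where it applies, remains stronger for $N^{3/4}<T<N^{1-\varepsilon}$.

\subsection*{Examples}

Let $\alpha\ne0$ be real and let $0<\beta<3/2$, $\beta\neq1$. Take $\phi(x)=\alpha x^{\beta}$ and $T=N^{\beta}$ in Corollary \ref{cor:sharp}, and sum over dyadic intervals. Then, uniformly in $\gamma$,
\[
\sum_{n\le N}\lambda_g(n)e(\alpha n^{\beta}+\gamma n)\ll_{g,\alpha,\beta}N^{\frac12+\frac\beta3}+N^{1-\frac\beta6}.
\]
For monomial and logarithmic phases, Holowinsky, Munshi and Qi \cite{HMQ} pass the barrier $\beta=3/2$ by adding two-dimensional van der Corput methods to the Bessel $\delta$-method. We do not recover their result.

\subsection*{Application: the Weyl bound in the $t$-aspect}

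A logarithmic phase gives the following known estimate for $L(s,g)=\sum_n\lambda_g(n)n^{-s}$.

\begin{thm}\label{thm:Weyl}
Let $g$ be a holomorphic newform of any level and nebentypus. For $|t|\ge2$,
\[
L(1/2+it,g)\ll_g|t|^{1/3}\log|t|.
\]
\end{thm}

For $M=1$, Good \cite{Good} proved this with $(\log|t|)^{5/6}$ by spectral methods. As stated, it is due to Booker, Milinovich and Ng \cite{BMN}, who extended Jutila's method to all levels; they also lower the power of the logarithm slightly. Proofs of the bound $|t|^{1/3+\varepsilon}$ by simple $\delta$-symbols have been given by Aggarwal \cite{Aggarwal}, Leung \cite{Leung} and, recently, Panigrahy \cite{Panigrahy}. Gao, Li and Qi \cite{GLQ} have carried the method of \cite{AHLQ} over to imaginary quadratic fields. Each of these $\delta$-symbol proofs passes to dual sums and then analyzes the resulting integral transforms. No dual sum occurs in our proof of Theorem \ref{thm:main}.

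\subsection*{Notation}

We write $G=\SL_2(\BR)$ and fix a Haar measure $\nd h$ on $G$. It is invariant on both sides and gives $\Gamma\backslash G$ finite volume. The norm of $L^2(\Gamma\backslash G)$ is denoted by $\|\cdot\|$, and the area of a plane set $E$ by $|E|$. Implied constants may depend on $g$ and on the constants in \eqref{eq:hyp}.

\section{Short sums as automorphic functions}

\subsection{Basics of cusp forms}

For $h=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in G$, put $g_h(z)=(cz+d)^{-k}g(hz)$. Then $g_{hh'}=(g_h)_{h'}$, and $g_{\sigma h}=g_h$ for $\sigma\in\Gamma$. Since $(\Im z)^{k/2}|g(z)|$ is bounded, we have, uniformly in $h$,
\begin{equation}\label{eq:bounded}
g_h(z)\ll(\Im z)^{-k/2}.
\end{equation}
The Parseval identity for $g$ on the line $\Im z=1/N$ now gives
\begin{equation}\label{eq:Parseval}
\sum_{N/2\le n\le3N}|\lambda_g(n)|^2\ll N.
\end{equation}
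Hence $S(N)\ll N$, which proves \eqref{eq:main} if $T$ is bounded or if $T\ge N^{3/2}$. For the rest of the proof we may therefore assume that
\begin{equation}\label{eq:H}
H=T^{1/3}\ \text{ is sufficiently large},\qquad H^2\le N.
\end{equation}

\subsection{The functions $\Phi_W$}

Let $W\in C_c^{\infty}(0,\infty)$. Its Fourier transform $\widehat W(z)=\int W(y)e(-yz)\,\nd y$ is a Schwartz function on the line $\Im z=1$. For $F$ of polynomial growth on this line, we define
\[
\langle F,W\rangle=\int_{\Im z=1}F(z)\widehat W(z)\,\nd z,\qquad\text{and we put}\qquad \Phi_W(h)=\langle g_h,W\rangle .
\]
By \eqref{eq:bounded}, $\Phi_W$ is a bounded continuous function on $\Gamma\backslash G$. Fourier inversion and partial integration give
\begin{equation}\label{eq:rules}
\langle e(yz),W\rangle=W(y),\quad\ \langle F',W\rangle=\langle F,2\pi i\,yW\rangle,\quad\ \langle zF,W\rangle=\frac{\langle F,W'\rangle}{2\pi i},
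\end{equation}
provided that $F'$ is also of polynomial growth. For $x>0$ and $\alpha\in\BR$, let
\[
h(x,\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\begin{pmatrix}x^{-1/2}&0\\0&x^{1/2}\end{pmatrix}.
\]

\begin{lem}\label{lem:Phi}
Let $W\in C_c^{\infty}(0,\infty)$.

{\rm(1)} We have
\[
\Phi_W(h(x,\alpha))=\frac1{\sqrt x}\sum_{n=1}^{\infty}\lambda_g(n)e(\alpha n)\Big(\frac nx\Big)^{(k-1)/2}W\Big(\frac nx\Big).
\]

{\rm(2)} We have $\|\Phi_W\|^2=C_g\int_0^\infty|W(y)|^2y^{k-1}\nd y$, where $C_g$ depends only on $g$.

{\rm(3)} For a real matrix $X=\big(\begin{smallmatrix}p&q\\r&-p\end{smallmatrix}\big)$, we have $\frac{\nd}{\nd t}\Phi_W(h\exp tX)=\Phi_{XW}(h\exp tX)$, where
\begin{equation}\label{eq:XW}
XW=2\pi i q\,yW+p\,(2yW'+kW)-\frac{r}{2\pi i}\,(yW''+kW').
\end{equation}
\end{lem}

\begin{proof}
For (1), expand $g_{h(x,\alpha)}(z)=x^{-k/2}g(\alpha+z/x)$ in its Fourier series and use the first formula in \eqref{eq:rules}.

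For (2), consider
\[
K(z,w)=\int_{\Gamma\backslash G}g_h(z)\overline{g_h(w)}\,\nd h .
\]
By \eqref{eq:bounded}, $K$ is holomorphic in $z$ and anti-holomorphic in $w$, so it is determined by its values on the diagonal. If $z=u+iv$ and $h'=h(1/v,u)$, then $g_{hh'}(i)=v^{k/2}g_h(z)$. The right invariance of $\nd h$ therefore gives $K(z,z)=v^{-k}K(i,i)$. It follows that
\[
K(z,w)=C_g\int_0^{\infty}e(yz)\overline{e(yw)}\,y^{k-1}\nd y,\qquad C_g=\frac{(4\pi)^kK(i,i)}{(k-1)!},
\]
since both sides agree for $z=w$. Now integrate against $\widehat W(z)\overline{\widehat W(w)}$ over $\Im z=\Im w=1$, and use the first formula in \eqref{eq:rules}. All the integrals converge absolutely.

For (3), it is enough to take $t=0$. By the chain rule,
\[
\frac{\nd}{\nd t}\,g_{h\exp tX}(z)\Big|_{t=0}=(q+2pz-rz^2)g_h'(z)+k(p-rz)g_h(z).
\]
On $\Im z=1$ this is $O_X(|z|^2)$ uniformly in $h$, by \eqref{eq:bounded} and Cauchy's estimate for $g_h'$. We may thus differentiate under the integral sign, and the last two formulas in \eqref{eq:rules} yield \eqref{eq:XW}.
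\end{proof}

\subsection{A local inequality}

We call $W$ \emph{short} if it is supported in $[1-1/H,1+1/H]$ and satisfies $W^{(j)}\ll_jH^j$ for all $j\ge0$. For such $W$, Lemma \ref{lem:Phi} (2) gives $\|\Phi_W\|^2\ll1/H$. Put
\[
X_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X_2=\frac1H\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X_3=\frac1{H^2}\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The three terms of \eqref{eq:XW} have orders $0$, $1$ and $2$, so each $X_j$ takes short functions to short functions. Define
\[
\omega(t)=\exp(t_1X_1)\exp(t_2X_2)\exp(t_3X_3),\qquad B=\big\{\omega(t):t\in[0,1]^3\big\}.
\]
In the coordinates $\big(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\big)\big(\begin{smallmatrix}e^s&0\\0&e^{-s}\end{smallmatrix}\big)\big(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\big)$, the Haar measure is a constant multiple of $e^{-2s}\nd u\,\nd s\,\nd v$. Hence $\nd h\asymp H^{-3}\nd t$ on $B$, and $\vol(B)\asymp H^{-3}$.

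\begin{lem}\label{lem:local}
If $W$ is short, then there is a function $\Psi\ge0$ on $\Gamma\backslash G$ such that
\[
\|\Psi\|^2\ll\frac1H,\qquad \Phi_W(h)\ll H^3\int_{hB}\Psi(h')\,\nd h'\quad\text{for all }h\in G.
\]
\end{lem}

\begin{proof}
Every $\psi\in C^1[0,1]$ satisfies $|\psi(0)|\le\int_0^1(|\psi|+|\psi'|)$. By Lemma \ref{lem:Phi} (3), therefore,
\[
|\Phi_W(h)|\le\int_0^1\big(|\Phi_W|+|\Phi_{X_1W}|\big)(h\exp t_1X_1)\,\nd t_1.
\]
Apply the same inequality to each term on the right with $X_2$, and then again with $X_3$. We get
\[
|\Phi_W(h)|\le\int_{[0,1]^3}\Psi(h\omega(t))\,\nd t,\qquad \Psi=\sum_{j_1,j_2,j_3\in\{0,1\}}\big|\Phi_{X_3^{j_3}X_2^{j_2}X_1^{j_1}W}\big| .
\]
All eight functions $X_3^{j_3}X_2^{j_2}X_1^{j_1}W$ are short, so $\|\Psi\|^2\ll1/H$.
\end{proof}

\section{Counting matrices}

By \eqref{eq:hyp}, on the interval $(N/2,5N/2)$ we have, for a fixed sign $\pm$,
\begin{equation}\label{eq:f}
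\pm f''(x)\asymp T/N^2,\qquad f'''(x)\ll T/N^3 .
\end{equation}
Our curve is $h_x=h(x,f'(x))$, for $N\le x\le2N$. The overlaps between the tube around it and the translates of this tube are recorded by the sets
\[
E_\sigma=\big\{(x,y)\in[N,2N]^2:\sigma h_xB\cap h_yB\ne\varnothing\big\},\qquad\sigma\in\SL_2(\BZ).
\]

\begin{lem}\label{lem:count}
Under the assumption \eqref{eq:H}, we have
\[
\sum_{\sigma\in\SL_2(\BZ)}|E_\sigma|\ll\frac{N^2}{T}\Big(1+\frac NT\Big).
\]
\end{lem}

\begin{proof}
Let $\sigma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ and $(x,y)\in E_\sigma$. Then $h_y^{-1}\sigma h_x\in BB^{-1}$ is a product of six matrices of the shape
\[
\begin{pmatrix}1+O(1/H)&O(1)\\O(1/H^2)&1+O(1/H)\end{pmatrix},
\]
and so it has this shape itself. On the other hand,
\[
h_y^{-1}\sigma h_x=\begin{pmatrix}\sqrt{y/x}\,\big(a-cf'(y)\big)&\sqrt{xy}\,\big(af'(x)+b-(cf'(x)+d)f'(y)\big)\\[3pt] c/\sqrt{xy}&\sqrt{x/y}\,\big(cf'(x)+d\big)\end{pmatrix}.
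\]
Comparing entries, we find that $c\ll N/H^2$ and
\begin{gather}
cf'(x)+d=\sqrt{y/x}+O(1/H),\qquad a-cf'(y)=\sqrt{x/y}+O(1/H),\label{eq:diag}\\
(cf'(x)+d)f'(y)=af'(x)+b+O(1/N).\label{eq:upper}
\end{gather}
In particular, $cf'(x)+d\ge1/2$. Given $\sigma$ and $x$, it follows from \eqref{eq:upper} and \eqref{eq:f} that $y$ lies in an interval of length $O(N/T)$. Thus $|E_\sigma|\ll\ell_\sigma N/T$, where $\ell_\sigma\le N$ is the measure of the projection of $E_\sigma$ to the $x$-axis. It remains to prove that
\begin{equation}\label{eq:ell}
\sum_\sigma\ell_\sigma\ll N+N^2/T.
\end{equation}

Let $\nu(c)$ be the number of $\sigma$ with lower left entry $c$ and $E_\sigma\neq\varnothing$. If $c=0$, then $a=d=1$, so \eqref{eq:diag} gives $y-x\ll N/H$. By \eqref{eq:upper} and \eqref{eq:H},
\[
b=f'(y)-f'(x)+O(1/N)\ll H^2/N\le 1 .
\]
Hence $\nu(0)\ll1$. Now let $c\ne0$. Since $f'$ varies by $O(T/N)$, the relations \eqref{eq:diag} confine each of $a$ and $d$ to an interval of length $O(1+|c|T/N)$. Moreover, $d$ determines $a$ modulo $c$, and $a,c,d$ determine $b$. Therefore
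\begin{equation}\label{eq:nu}
\nu(c)\ll\Big(1+\frac{|c|T}N\Big)\Big(1+\frac TN\Big).
\end{equation}

Next, take two points $(x_1,y_1)$, $(x_2,y_2)$ of $E_\sigma$, and put $\delta=|x_1-x_2|+|y_1-y_2|$. Subtracting the relations \eqref{eq:diag} at these points and using \eqref{eq:f}, we obtain, for some constant $C$,
\[
\frac{|c|T}{N^2}\,\delta\le C\Big(\frac\delta N+\frac1H\Big).
\]
If $|c|\ge2CN/T$, this forces $\delta\ll N^2/(|c|TH)$, and so $\ell_\sigma\ll N^2/(|c|TH)$. By \eqref{eq:nu}, these $c$ contribute to \eqref{eq:ell} at most a constant times
\[
\sum_{0<|c|\ll N/H^2}\frac{|c|T}{N}\Big(1+\frac TN\Big)\frac{N^2}{|c|TH}\ll\frac{N(N+T)}{H^3}=N+\frac{N^2}T .
\]
There are $O(1+N/T)$ values of $c$ with $|c|<2CN/T$. For each of them $\nu(c)\ll1$, so the trivial bound $\ell_\sigma\le N$ completes the proof of \eqref{eq:ell}.
\end{proof}

\section{Application of the Cauchy inequality and stationary phase}

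Fix a smooth function $U$ supported in $[-1,1]$, with $U=1$ on $[-1/2,1/2]$. For $N\le x\le2N$, define the short linear sum
\[
A(x)=\sum_{n=1}^{\infty}\lambda_g(n)e(f'(x)n)\,U\big(H(n/x-1)\big).
\]

\subsection{The mean value of $A(x)$}

\begin{prop}\label{prop:mean}
Under the assumption \eqref{eq:H}, we have
\[
\frac1N\int_N^{2N}|A(x)|\,\nd x\ll\sqrt{\frac NH}\,\Big(1+\frac NT\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
The function $W(y)=y^{(1-k)/2}U(H(y-1))$ is short, and $A(x)=\sqrt x\,\Phi_W(h_x)$ by Lemma \ref{lem:Phi} (1). For $h\in G$, let $m(h)$ be the measure of the set of $x\in[N,2N]$ with $h\in h_xB$, and put $m_\Gamma(h)=\sum_{\sigma\in\Gamma}m(\sigma h)$. By Lemma \ref{lem:local} and the Cauchy inequality,
\[
\int_N^{2N}|\Phi_W(h_x)|\,\nd x\ll H^3\int_G\Psi\, m\,\nd h=H^3\int_{\Gamma\backslash G}\Psi\, m_\Gamma\,\nd h\ll H^{5/2}\|m_\Gamma\| .
\]
Unfolding gives
\[
\|m_\Gamma\|^2=\sum_{\sigma\in\Gamma}\int_Gm(h)m(\sigma h)\,\nd h=\sum_{\sigma\in\Gamma}\int_N^{2N}\!\!\int_N^{2N}\vol(\sigma h_xB\cap h_yB)\,\nd x\,\nd y .
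\]
The right-hand side is at most $\vol(B)\sum_\sigma|E_\sigma|$, which is $O\big(H^{-6}N^2(1+N/T)\big)$ by Lemma \ref{lem:count}. Hence the mean of $|\Phi_W(h_x)|$ over $[N,2N]$ is $O\big(H^{-1/2}(1+N/T)^{1/2}\big)$, as required.
\end{proof}

\subsection{Replacing the phase by its tangent lines}

\begin{lem}\label{lem:tangent}
Under the assumption \eqref{eq:H}, and with the sign from \eqref{eq:f}, we have
\[
e(\mp1/8)S(N)=\int_N^{2N}V\Big(\frac xN\Big)|f''(x)|^{1/2}e\big(f(x)-xf'(x)\big)A(x)\,\nd x+O\Big(\frac N{\sqrt H}\Big).
\]
\end{lem}

\begin{proof}
The integral equals $\sum_{N/2<n<5N/2}\lambda_g(n)J_n$, where
\[
J_n=\int w_n(x)|f''(x)|^{1/2}e\big(f(x)+f'(x)(n-x)\big)\,\nd x
\]
and $w_n(x)=V(x/N)U(H(n/x-1))$. The function $w_n$ is bounded and supported in $|x-n|\le2N/H$, and $w_n(n)=V(n/N)$.

We apply Lemma \ref{lem:stationary} to $J_n$. In the error term, $|w_n|/N$ contributes $O(1/H)$. The part of $w_n'$ containing $U'$ is $O(H/N)$ and vanishes for $|x-n|<N/(2H)$, so it contributes $O(H/\sqrt T)=O(1/\sqrt H)$. Estimating the part containing $V'$ trivially, we get
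\[
J_n=e\Big(f(n)\mp\frac18\Big)V\Big(\frac nN\Big)+O\Big(\frac1{\sqrt H}+v_n\Big),\qquad v_n=\int_{|s-n/N|\le2/H}|V'(s)|\,\nd s .
\]
Since $\Var(V)\ll1$, we have $v_n\ll1$ and $\sum_nv_n\ll N/H$. The sum of the squares of the errors is therefore $O(N/H)$. The lemma follows from \eqref{eq:Parseval} and the Cauchy inequality.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem:tangent}, \eqref{eq:f} and Proposition \ref{prop:mean},
\[
S(N)\ll\frac{\sqrt T}{N}\int_N^{2N}|A(x)|\,\nd x+\frac N{\sqrt H}\ll\sqrt{\frac{NT}H}+\frac N{\sqrt H}=T^{1/3}N^{1/2}+\frac N{T^{1/6}},
\]
and Theorem \ref{thm:main} is established.

To deduce Corollary \ref{cor:sharp}, choose $V$ supported in $[1,N'/N]$, with $\Var(V)\le2$, such that $V(n/N)=1$ for all integers $n$ with $N<n<N'$. The terms $n=N$ and $n=N'$, if present, are $O(\sqrt N)$ by \eqref{eq:Parseval}.

\section{Proof of the Weyl bound}

Fix a smooth real function $F$ on $(0,\infty)$ with $F(x)+F(1/x)=1$ and $F(x)=0$ for $x\ge2$. For $|t|\ge2$, Harcos's approximate functional equation (\cite[Theorem 2.5]{Harcos}; see also \cite[Lemma 2.1]{BMN}) gives
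\[
|L(1/2+it,g)|\le2\,\bigg|\sum_{n=1}^{\infty}\frac{\lambda_g(n)}{n^{1/2+it}}F\Big(\frac n{\sqrt{C(g,t)}}\Big)\bigg|+O_g(1),
\]
where $C(g,t)\asymp_gt^2$ is the analytic conductor. Split the sum into $O(\log|t|)$ blocks $N\le n<2N$ with $1\le N\ll|t|$. Take $T=|t|$, $\gamma=0$ and $\phi(x)=-\operatorname{sgn}(t)(\log x)/2\pi$, so that $e(f(n))=(n/N)^{-it}$. By Corollary \ref{cor:sharp} and partial summation, each block is
\[
\ll|t|^{1/3}+N^{1/2}|t|^{-1/6}\ll|t|^{1/3}.
\]
Adding up the blocks gives Theorem \ref{thm:Weyl}.

\appendix

\section{Stationary phase}

We need only the leading term of the classical stationary phase formula. We include a proof in order to have the error term in a convenient form.

\begin{lem}\label{lem:stationary}
Let $I=(N/2,5N/2)$, and let $f\in C^3(I)$ be a real function satisfying \eqref{eq:f}. For $w\in C_c^1(I)$ and $n\in I$, we have
\begin{multline*}
\int_I w(x)|f''(x)|^{1/2}e\big(f(x)+f'(x)(n-x)\big)\,\nd x\\
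=e\Big(f(n)\mp\frac18\Big)w(n)+O\bigg(\int_I\frac{|w'(x)|+|w(x)|/N}{1+\sqrt T\,|x-n|/N}\,\nd x\bigg).
\end{multline*}
\end{lem}

\begin{proof}
By complex conjugation we may assume that $f''>0$. Taylor's formula gives
\begin{equation}\label{eq:Taylor}
f(x)+f'(x)(n-x)=f(n)-\tau(x)^2/2,
\end{equation}
where
\[
\tau(x)=(x-n)\sqrt{Q(x)},\qquad Q(x)=2\int_0^1sf''\big(n+s(x-n)\big)\,\nd s.
\]
Here $Q\asymp T/N^2$, $Q'\ll T/N^3$ and $Q(n)=f''(n)$. Thus $\rho=\sqrt{Q/f''}$ satisfies $\rho\ll1$, $\rho'\ll1/N$ and $\rho(n)=1$. Differentiating \eqref{eq:Taylor}, we get $\tau\tau'=(x-n)f''$, that is, $\sqrt{f''}=\rho\tau'$. By partial integration, our integral equals
\[
-e(f(n))\int_I(w\rho)'(x)\,\mathcal F(\tau(x))\,\nd x,\qquad \mathcal F(\tau)=\int_{-\infty}^{\tau}e(-s^2/2)\,\nd s .
\]
The Fresnel integral satisfies $\mathcal F(\tau)=e(-1/8)\mathbf 1_{\tau>0}+O\big(1/(1+|\tau|)\big)$. The first term here produces $e(f(n)-1/8)w(n)$. The second produces the stated error, because $|\tau(x)|\asymp\sqrt T\,|x-n|/N$.
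\end{proof}

\end{document}
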